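\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cn}{\mathsf{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}

\title{Dense orbits of regular automorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Zariski dense orbit conjecture of Ghioca and Saleh for regular polynomial automorphisms that are separable at infinity, in every dimension. This covers all those whose degree is prime to the characteristic. The main step holds on any affine variety and in any characteristic: the proper periodic subvarieties reach infinity only inside one fixed nowhere dense closed set.
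\end{abstract}

\maketitle

\section*{Introduction}

A dominant rational selfmap with a nonconstant invariant rational function has no Zariski dense orbit. Over an algebraically closed field of characteristic zero this should be the only obstruction, according to a conjecture of Zhang~\cite{Zh}, Amerik-Bogomolov-Rovinsky~\cite{ABR} and Medvedev-Scanlon~\cite{MS}. In characteristic $p$ there are two more. All orbits over $\overline{\F}_p$ are finite, and a Frobenius map has no dense orbit when the dimension exceeds the transcendence degree of the field. Ghioca and Saleh~\cite{GS} conjectured that these account for all the exceptions.

Uncountable fields are well understood~\cite{AC,BGR}. Over a field such as $\overline{\F_p(t)}$ much less is known: the cases that have been settled include selfmaps of tori~\cite{GS} and automorphisms of projective surfaces~\cite{Xi23}. Positive characteristic brings two difficulties. Orbits can no longer be interpolated by $p$-adic arcs, and the Frobenius map creates additional invariant subvarieties.

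We treat the standard higher-dimensional generalization of H\'enon maps. Following Sibony~\cite{Si}, a polynomial automorphism $f$ of $\A^N$ of degree $d\ge2$ is \emph{regular} if the indeterminacy sets $I^+$ of $f$ and $I^-$ of $f^{-1}$ in $\P^N$ are disjoint. Then $f$ induces a finite selfmap $g$ of $I^-$, and $f^{-1}$ a finite selfmap $h$ of $I^+$. We call $f$ \emph{separable at infinity} if $g$ or $h$ is separable. This is automatic when the characteristic does not divide $d$.

\begin{thmA}
Let $K$ be a field that is not algebraic over a finite field, and let $f$ be a regular automorphism of $\A^N_K$ that is separable at infinity. Then some point of $K^N$ has a Zariski dense forward orbit.
\end{thmA}

Thus a single transcendental element suffices, whatever the dimension. The assumption on $K$ is necessary. The separability assumption is a limitation of the method: we do not settle the case where $g$ and $h$ are both inseparable, see Example~\ref{ex:insep}.

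The proof applies equally in characteristic zero. There, the conjecture was proved by Xie~\cite{Xi17} for polynomial maps of the plane. Matsuzawa and Xie~\cite{MX}, building on~\cite{MW}, proved it for birational maps over $\overline{\mathbf Q}$ whose first dynamical degree exceeds the third. For a regular automorphism or its inverse, that inequality means that $I^-$ or $I^+$ is a point.

\smallskip
Theorem~A comes from a geometric statement. Regularity makes sense for an automorphism of any affine variety $X\subset\A^M$, see Definition~\ref{d:reg}. Write $\partial X$ for the set of points at infinity of $X$. An irreducible subvariety is \emph{periodic} if an iterate of $f$ maps it onto itself.

\begin{thmB}
Let $X$ be an irreducible affine variety over an algebraically closed field, and let $f$ be a regular automorphism of $X$ that is separable at infinity. Then there is a nowhere dense closed subset $\Theta\subset\partial X$ such that $\partial Z\subset\Theta$ for every periodic subvariety $Z\ne X$.
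\end{thmB}

The period and the degree of $Z$ are arbitrary. Bedford and Smillie~\cite{BS} showed that a H\'enon map of the plane has no periodic curve. In higher dimension the periodic subvarieties of positive dimension may be Zariski dense in $X$, see Example~\ref{ex:prod}, so it is essential to look at infinity.

The idea is as follows. The maps $f$ and $f^{-1}$ contract $\partial X$ onto $I^-$ and $I^+$, and together they fiber it in curves over $I^+\times I^-$. The same is true for $Z$. As the fibers have the same dimension in both cases, $Z$ contains every general connected fiber that it meets. We show that in the graph of $f^n$ such a fiber passes through a definite proportion of the $g^{n-1}$-preimages of a point. A subvariety of smaller dimension cannot contain that many.

\smallskip
Theorem~B yields an explicit test for the density of an orbit, which involves a single place of the ground field (Theorem~\ref{t:crit}). It also gives the following extension of Theorem~A.

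\begin{thmC}
Let $X$ and $f$ be as in Theorem~B, and assume that the ground field is not algebraic over a finite field.
\begin{itemize}
\item[(1)] The map $f$ has a Zariski dense orbit.
\item[(2)] Suppose that the characteristic does not divide $d$. Let $\sigma$ be any dominant rational selfmap of an irreducible variety $Y$ having a well-defined Zariski dense orbit. Then $f\times\sigma$ also has one.
\end{itemize}
\end{thmC}

In particular, the conjecture holds for all finite products of regular automorphisms whose degrees are prime to the characteristic.

\smallskip
Section~\ref{s:inf} describes the graph of $f^n$ at infinity, and Section~\ref{s:slice} contains the count of preimages. Theorem~B is proved in Section~\ref{s:per}. We pass to a valued field in Section~\ref{s:red} and obtain Theorems~A and~C in Section~\ref{s:proofs}. Section~\ref{s:ex} gives examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
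\section{Regular automorphisms at infinity}\label{s:inf}

We work over an algebraically closed field $k$ of characteristic $p\ge0$. For $X=\A^N$, the basic facts below go back to Sibony~\cite{Si}. We need them for invariant subvarieties as well, so we give proofs.

\subsection{The graph}
Let $H=\P^M\setminus\A^M$. For a closed set $Y\subset H$, denote by $\Cn Y\subset\A^M$ the affine cone over $Y$. Let $X\subset\A^M$ be a closed set of pure dimension $N\ge1$, possibly reducible. Write $\overline X$ for its closure in $\P^M$, and $\partial X=\overline X\cap H$.

\begin{defi}\label{d:reg}
An automorphism $f$ of $X$ is \emph{regular} if there are integers $d,\delta\ge2$ such that $f$ and $f^{-1}$ are the restrictions of polynomial maps $F$ and $G$ of degrees at most $d$ and $\delta$, whose homogeneous parts $F_d$ and $G_\delta$ have no common zero on $\partial X$.
\end{defi}

Set $I^+=\partial X\cap\{F_d=0\}$ and $I^-=\partial X\cap\{G_\delta=0\}$. The map $f$ extends to a morphism on $\overline X\setminus I^+$, given on $\partial X\setminus I^+$ by $\varphi=[F_d]$. Similarly, $f^{-1}$ induces $\psi=[G_\delta]$ on $\partial X\setminus I^-$.

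If $Z\subset X$ is closed, of pure positive dimension, and $f(Z)=Z$, then $f|_Z$ is again regular, with $I^\pm_Z=I^\pm\cap\overline Z$.

Let $\Gamma_n\subset\overline X\times\overline X$ be the closure of the graph of $f^n$, with projections $\pi_0$ and $\pi_n$. Its boundary is $\pi_0^{-1}(\partial X)=\pi_n^{-1}(\partial X)$. Put
\[
T_n=\Gamma_n\cap(I^+\times I^-).
\]

\begin{lem}\label{l:graph}
The image of $\varphi$ lies in $I^-$, and that of $\psi$ lies in $I^+$. For $n\ge1$, the subsets $\pi_0^{-1}(I^+)$ and $\pi_n^{-1}(I^-)$ of $\Gamma_n$ are locally defined by one equation, have pure dimension $N-1$, and cover the boundary.
\end{lem}

\begin{proof}
First take $n=1$, and consider a boundary point $(x,x')$ of $\Gamma_1$. Choose nonvanishing homogeneous coordinates $x_i$ and $x'_j$ at this point. Then $t=1/x_i$ and $t'=1/x'_j$ are local equations for $H$ in the two factors.

The function $u=t^d/t'=F_j(x)/x_i^d$ is regular near the point, and its zero set is $\pi_0^{-1}(I^+)$. Likewise $u'=t'^{\delta}/t$ is regular, with zero set $\pi_1^{-1}(I^-)$. The product $u^\delta u'=t^{d\delta-1}$ vanishes on the boundary. This proves all the assertions for $n=1$.

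As $I^+\cap I^-=\emptyset$, we can now iterate $\varphi$ and $\psi$. Hence $f^n$ is regular, with degrees $d^n,\delta^n$ and the same sets $I^\pm$, and the argument applies to $f^n$.
\end{proof}

Write $g=\varphi|_{I^-}$ and $h=\psi|_{I^+}$. These selfmaps are finite, since they pull back $\cO(1)$ to $\cO(d)$ and $\cO(\delta)$.

\subsection{Dimensions}
For an irreducible component $E$ of $\partial X$, let $A_E$ and $A'_E$ be the closures of $\varphi(E\setminus I^+)$ and $\psi(E\setminus I^-)$.

\begin{prop}\label{p:dim}
There are integers $a,b\ge1$ with $a+b=N$ and $d^a=\delta^b$ such that:
\begin{itemize}
\item[(i)] every $E$ meets $I^+$ and $I^-$, and $\dim A_E=a-1$, $\dim A'_E=b-1$;
\item[(ii)] $I^-=\bigcup_EA_E$ and $I^+=\bigcup_EA'_E$, and the maps $g$ and $h$ permute the irreducible components of these sets;
\item[(iii)] every irreducible component of $T_n$ is an irreducible component of $I^+\times I^-$.
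\end{itemize}
\end{prop}

\begin{proof}
Fix $E$, and let $a$ and $b$ be the dimensions of $F_d(\Cn E)$ and $G_\delta(\Cn E)$. On $\Cn E$ the map $(F_d,G_\delta)$ vanishes only at the origin, so it is finite. Hence $a+b\ge N$.

We claim that $d^a\le\delta^{N-a}$. We may assume $a\ge1$. Choose linear forms $\ell_1,\dots,\ell_a$ with no common zero on $g^{n-1}(A_E)$. Then $\ell\circ F_d^{n-1}:\Cn A_E\to\A^a$ is finite of degree at least $r=d^{(n-1)a}$. Choose also $N-a$ coordinates $x_J$ that form a transcendence basis of $k(\Cn E)$ over $k(\Cn A_E)$.

Put $U=\ell\circ F^n$ and $u=\ell\circ F_d^n$. The $N$ functions $(u,x_J)$ are algebraically independent on $\Cn E$. Moreover, there are homogeneous polynomials $\beta_1,\dots,\beta_r$ whose restrictions to $\Cn E$ are linearly independent over $k(u,x_J)$.

Let $X_0$ be a component of $X$ whose closure contains $E$. A nontrivial polynomial relation $\sum R_j(U,x_J)\beta_j=0$ on $X_0$ would give, by taking the part of highest degree, a nontrivial relation $\sum R_j^*(u,x_J)\beta_j=0$ on $\Cn E$. Here each $U_i$ has weight $d^n$. So $(U,x_J):X_0\to\A^N$ is dominant of degree at least $r$.

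In the coordinates $f^n(x)$, this map is given by $a$ linear forms and $N-a$ polynomials of degree at most $\delta^n$. B\'ezout's theorem gives $d^{(n-1)a}\le\deg(X)\,\delta^{n(N-a)}$. The claim follows by letting $n\to\infty$.

By symmetry $\delta^b\le d^{N-b}$, and therefore
\[
d^a\le\delta^{N-a}\le\delta^b\le d^{N-b}\le d^a.
\]
Thus $a+b=N$ and $d^a=\delta^b$. These equations determine $a$ and $b$, and show that both are positive. If $E$ missed $I^+$, then $F_d$ would be finite on $\Cn E$ and $a$ would equal $N$. The same reasoning applies to $I^-$. This proves~(i).

Since $g$ is finite and $g(I^-)\subset\bigcup A_E$, we have $\dim I^-\le a-1$. Likewise $\dim I^+\le b-1$, so $\dim T_n\le N-2$.

Now $\pi_n^{-1}(I^-)\setminus T_n$ is the graph of $\varphi^n$ over $\partial X\setminus I^+$. By Lemma~\ref{l:graph} it is dense in $\pi_n^{-1}(I^-)$. Projecting, we get $I^-=\bigcup g^{n-1}(A_E)$ for every $n\ge1$. The cases $n=1,2$ give~(ii) for $I^-$, and $I^+$ is symmetric.

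Finally, $T_n$ is locally defined by two equations in $\Gamma_n$. Its components therefore have dimension at least $N-2=\dim(I^+\times I^-)$, which gives~(iii).
\end{proof}

If $A$ is a component of $I^-$, the projection formula yields
\begin{equation}\label{e:deg}
\deg(g^n|_A)\cdot\deg g^n(A)=d^{n(a-1)}\deg A.
\end{equation}
We say that $g$ is separable if it is so on each component. By~\eqref{e:deg}, the product of the degrees of $g$ along a cycle of components is a power of $d$. So $g$ is separable when $p\nmid d$.

The ratio $a/N$ depends only on $d$ and $\delta$. For an invariant set $Z$ of pure dimension $m\ge1$, the corresponding integers are thus
\begin{equation}\label{e:ratio}
a_Z=ma/N\quad\text{and}\quad b_Z=mb/N.
\end{equation}

\subsection{Cycles}
A \emph{cycle} is a periodic sequence $(A'_t,A_t)_{t\in\Z}$ of pairs of irreducible closed subsets $A'_t\subset I^+$ and $A_t\subset I^-$ such that
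\[
g(A_t)=A_{t+1}\quad\text{and}\quad h(A'_{t+1})=A'_t.
\]
By Proposition~\ref{p:dim}, each component $E$ of $\partial X$ determines a unique cycle of components with $(A'_0,A_0)=(A'_E,A_E)$.

\begin{lem}\label{l:link}
This cycle satisfies $A'_{t+1}\times A_{t+n-1}\subset T_n$ for all $t\in\Z$ and $n\ge1$.
\end{lem}

\begin{proof}
Let $E_n\subset\Gamma_n$ be the closure of the graph of $\varphi^n$ over $E\setminus I^+$. It meets $\pi_0^{-1}(I^+)$, since $E$ meets $I^+$. By Lemma~\ref{l:graph} the intersection has dimension at least $N-2$, so it contains a component $A'\times A$ of $T_n$.

We have $A\subset g^{n-1}(A_E)$. We also have $A'\subset E$, so $h(A')\subset A'_E$. Comparing dimensions gives $A=A_{n-1}$ and $A'=A'_1$. This settles the case $t=0$.

By periodicity it remains to treat $t\ge1$. The component $A'_1\times A_{t-1}$ of $T_t$ lies in $\pi_0^{-1}(I^+)$. Hence it lies in the closure of the graph of $\psi^t$ over some component $E'$ of $\partial X$. The argument above, applied to $f^{-1}$, gives $A_{E'}=g(A_{t-1})$ and $h^{t-1}(A'_{E'})=A'_1$. Thus $(A'_{E'},A_{E'})=(A'_t,A_t)$, and we apply the case $t=0$ to $E'$.
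\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting preimages}\label{s:slice}

In this section $X$ is irreducible and $g$ is separable. Our goal is the following result.

\begin{prop}\label{p:count}
There are a constant $c$ and nowhere dense closed subsets $B_n\subset I^+\times I^-$, for $n\ge2$, with the following property. Let $Z\subset X$ be a closed set of pure dimension $m\ge1$ with $f(Z)=Z$, and let $(z,y)\in T_n(Z)\setminus B_n$. Then
\[
\#\{y_1\in I_Z^-\mid g^{n-1}(y_1)=y\}\ge c^{-1}d^{(n-1)(a-1)}.
\]
\end{prop}

Here $T_n(Z)$ is the set $T_n$ associated to $f|_Z$. The exponent involves $a$ rather than $a_Z$, and $c$ is independent of $n$ and $Z$.

\subsection{A model in codimension two}
Fix $n\ge2$, and let $\Gamma^\nu$ be the normalization of $\Gamma_n$. The preimage of $T_n$ in $\Gamma^\nu$ is locally defined by two equations and finite over $T_n$. So it has pure dimension $N-2$.

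The local rings of $\Gamma^\nu$ at the generic points of this preimage are excellent, normal and two-dimensional. Such rings admit a resolution of singularities in every characteristic, by Lipman~\cite{Li}. Further point blowups resolve the rational maps
\[
\pi_1=f\circ\pi_0\quad\text{and}\quad\pi_{n-1}=f^{n-1}\circ\pi_0,
\]
and make all the boundary components regular.

We spread this out. We obtain an open set $V\subset\Gamma_n$ containing the generic points of $T_n$, and a proper birational morphism $W\to\Gamma^\nu|_V$ that is an isomorphism away from the preimage of $T_n$. The variety $W$ and its boundary components are smooth, and $\pi_0,\pi_1,\pi_{n-1},\pi_n$ are morphisms on $W$. The fiber $W_s$ over a point $s\in\Gamma^\nu|_V$ is connected, by Zariski's main theorem.

Let $P\subset W$ be a prime divisor dominating a component of $T_n$. Its generic fiber is a regular curve. The geometric irreducible components of this curve are therefore disjoint, even if it is not smooth. This property spreads out, since the numbers of geometric irreducible and connected components of the fibers are constructible~\cite[\S9.7]{EGA}. After shrinking $V$ we may thus assume:
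\begin{itemize}
\item[($*$)] the preimage of $T_n$ in $W$ is the union of a set that is finite over $T_n\cap V$ and of prime divisors $P$; each nonempty fiber of $P\to T_n$ is a disjoint union of irreducible curves.
\end{itemize}

\begin{lem}\label{l:fiber}
Let $Z$ be as in Proposition~\ref{p:count} and let $(z,y)\in T_n(Z)\cap V$. Then $\pi_1(W_s)\subset\overline Z$ for some point $s\in\Gamma^\nu$ above $(z,y)$.
\end{lem}

\begin{lem}\label{l:large}
There is a constant $c$, independent of $n$, such that the following holds after shrinking $V$. For every $s\in\Gamma^\nu$ above a point $(z,y)\in T_n\cap V$, the set $\pi_1(W_s)$ contains at least $c^{-1}d^{(n-1)(a-1)}$ points $y_1\in I^-$ with $g^{n-1}(y_1)=y$.
\end{lem}

Proposition~\ref{p:count} follows at once from these two lemmas, with $B_n=T_n\setminus V$.

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{l:fiber}]
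Choose a component of $\Gamma_n(Z)$ through $(z,y)$. Lift it to an irreducible $m$-dimensional subvariety of $\Gamma^\nu$, and let $s$ be a point of this lift above $(z,y)$. The strict transform $\widetilde Z\subset W$ of the lift meets $W_s$, and $\pi_1(\widetilde Z)\subset\overline Z$. We show that $W_s\subset\widetilde Z$.

This is clear if $W_s$ is a point. Otherwise $W_s$ is a connected union of irreducible curves. It then suffices to show that $\widetilde Z$ contains any such curve $\gamma$ that it meets, say at $\xi$.

By~($*$), $\gamma$ lies in one of the divisors $P$, and it is the only component through $\xi$ of the fiber of $P$ over $(z,y)$. As $W$ is smooth, $\widetilde Z\cap P$ has dimension at least $m-1$ at $\xi$. This set is mapped into $I_Z^+\times I_Z^-$, which has dimension $m-2$ by Proposition~\ref{p:dim}. Its fiber over $(z,y)$ therefore contains a curve through $\xi$, and this curve must be $\gamma$.
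\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:large}]
Let $S$ be a component of the preimage of $T_n$ in $\Gamma^\nu$, lying over the component $A'\times A$. Let $A_1$ be the component of $I^-$ with $g^{n-1}(A_1)=A$. It is enough to prove the bound for $s$ in a dense open subset of each such $S$.

\smallskip
\emph{Step 1: a cover of $S$ with bounded degree over $A'\times A_1$.}
By Lemma~\ref{l:graph}, $S$ lies in a prime divisor of $\Gamma^\nu$ that is contained in the preimage of $\pi_n^{-1}(I^-)$. This divisor dominates a component $E$ of $\partial X$ through $\pi_0$. Let $D\subset W$ be its strict transform. On $D$ we have $\pi_1\in I^-$ and $\pi_n=g^{n-1}\circ\pi_1$.

Choose a prime divisor $\Sigma\subset D$ dominating $S$. Then $(\pi_0,\pi_1)$ maps $\Sigma$ dominantly to $A'\times A_1\subset T_1$. We claim that
\begin{equation}\label{e:c0}
[k(\Sigma):k(A'\times A_1)]\le c_0
\end{equation}
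for a constant $c_0$ independent of $n$.

Indeed, $D$ is birational to one of the finitely many boundary divisors of the normalization of $\overline X$. Let $E_1\subset\Gamma_1$ be the closure of the graph of $\varphi|_E$, and let $E_1^\nu$ be its normalization in $k(D)$. Then $E_1^\nu$ belongs to a finite list that does not depend on $n$.

The birational morphism $D\to E_1^\nu$ does not contract $\Sigma$, so it is an isomorphism at the generic point of $\Sigma$. Hence $\Sigma$ is birational to a component of the preimage of $T_1$ in $E_1^\nu$. This proves~\eqref{e:c0}.

The same construction applies to $f^{-1}$, using $(\pi_{n-1},\pi_n)$. After enlarging $c_0$, we find that $S$ is also dominated by a variety of degree at most $c_0$ over $A'_1\times A$, where $h^{n-1}(A'_1)=A'$.

\smallskip
\emph{Step 2: the separable degree of $S$ over $A'\times A$ is at most $c_0^2$.}
This is an algebraic counterpart of Hopf's argument in ergodic theory. Put $K_0=k(A'\times A)$. Let $L$ be the separable closure of $K_0$ in $k(S)$, and let $\Delta=[L:K_0]$. Let $L_1$ and $L_2$ be the algebraic closures of $k(A)$ and $k(A')$ in $L$, and let $m_1,m_2$ be their degrees over these two fields.

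The fields $L_1$ and $L_2$ are algebraically independent over $k$, hence linearly disjoint. So $m_1m_2\le\Delta$.

Let $\Omega$ be the algebraic closure of $k(A)$ inside an algebraic closure of $k(\Sigma)$. The extension $L/L_1$ is regular, so $L$ and $\Omega$ are linearly disjoint over $L_1$. Since $\Omega$ contains $k(A_1)$, we get from~\eqref{e:c0}
\[
\Delta/m_1=[L:L_1K_0]=[L\Omega:K_0\Omega]\le[k(\Sigma)\Omega:K_0\Omega]\le c_0.
\]
By symmetry $\Delta/m_2\le c_0$. Therefore $\Delta^2\le c_0^2m_1m_2\le c_0^2\Delta$, as required.

\smallskip
\emph{Step 3: the count.}
Let $e$ be the separable degree of $\Sigma\to A'\times A_1$, and let $e'$ be the degree of $g^{n-1}:A_1\to A$. The latter map is separable. Hence a general point $s\in S$ has $ee'/\Delta$ preimages in $\Sigma$.

These preimages all lie in $W_s$ and have the same image under $\pi_0$. So at most $e$ of them share an image under $\pi_1$. They thus produce at least $e'/\Delta$ points $y_1$. By~\eqref{e:deg} we have $e'\ge d^{(n-1)(a-1)}/\deg I^-$, and we may take $c=c_0^2\deg I^-$.
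\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic subvarieties}\label{s:per}

We shall see that the cycles of a proper periodic subvariety spend a definite proportion of their time in $B_n$. The next lemma turns this into a constraint that does not depend on the period. Its proof is a Noetherian induction on return times, in the spirit of Bell-Ghioca-Tucker~\cite{BGT}.

\begin{lem}\label{l:rec}
Let $B\subset I^+\times I^-$ be closed and nowhere dense, and let $\e>0$. Then there are nowhere dense closed sets $\Theta^\pm\subset I^\pm$ with the following property. If a cycle satisfies $A'_t\times A_t\subset B$ for a set of $t$ of density at least $\e$, then either $A'_t\subset\Theta^+$ for all $t$, or $A_t\subset\Theta^-$ for all $t$.
\end{lem}

\subsection{Proof of Theorem~B}
Replacing $f$ by $f^{-1}$ if necessary, we may assume that $g$ is separable. By~\eqref{e:ratio}, there is no proper periodic subvariety of positive dimension when $a=1$. So assume $a\ge2$.

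Fix $n\ge2$ such that $c\le d^{(n-1)/2}$. Let $\Theta^\pm$ be given by Lemma~\ref{l:rec} for $B=B_n$ and $\e=1/(2a)$. Set
\[
\Theta=I^+\cup I^-\cup\varphi^{-1}(\Theta^-)\cup\psi^{-1}(\Theta^+).
\]
This set is closed, and it is nowhere dense in $\partial X$ by Proposition~\ref{p:dim}.

Let $Z$ be the union of the iterates of a proper periodic subvariety of positive dimension. By~\eqref{e:ratio} we have $a_Z\le a-1$. Take a component $E$ of $\partial Z$, and let $(A'_t,A_t)$ be its cycle for $f|_Z$.

Let $e_t\ge1$ be the degree of $g^{n-1}:A_t\to A_{t+n-1}$. By~\eqref{e:deg} applied to $Z$, the mean of $\log_de_t$ over a period is
\begin{equation}\label{e:mean}
(n-1)(a_Z-1)\le(n-1)(a-2).
\end{equation}

Lemma~\ref{l:link} shows that $A'_{t+1}\times A_{t+n-1}\subset T_n(Z)$. Suppose that this product is not contained in $B_n$, and pick a general point $(z,y)$ in it. Then $y$ lies on only one component of $I^-_Z$. Since $g$ permutes the components, all the preimages of $y$ under $g^{n-1}$ in $I_Z^-$ lie on $A_t$. There are at most $e_t$ of them. Proposition~\ref{p:count} now gives
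\[
\log_de_t\ge(n-1)(a-\tfrac32).
\]

In view of~\eqref{e:mean}, such $t$ have density at most
\[
\frac{a-2}{a-3/2}=1-\frac1{2a-3}\le1-\e.
\]
So Lemma~\ref{l:rec} applies to the cycle $(A'_{t+1},A_{t+n-1})_t$. We conclude that $A_E\subset\Theta^-$ or $A'_E\subset\Theta^+$. In both cases $E\subset\Theta$.\qed

\subsection{Proof of Lemma~\ref{l:rec}}
We use Noetherian induction on $B$, for all $\e$ simultaneously. The empty set is trivial. If $B$ has $j\ge2$ components, then one of them contains $A'_t\times A_t$ for a set of $t$ of density at least $\e/j$. We then take the unions of the sets given by the induction hypothesis. So we may assume that $B$ is irreducible.

For $r\ge1$, define closed sets
\[
R_r=(h^r\times\id)^{-1}(B)\cap(\id\times g^r)^{-1}(B)
\quad\text{and}\quad
B^{(r)}=(h^r\times\id)(R_r)\subset B.
\]
If a cycle visits $B$ at the times $t$ and $t+r$, then $A'_{t+r}\times A_t\subset R_r$. Consequently $A'_t\times A_t\subset B^{(r)}$.

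At least half of the gaps between consecutive visits have length at most $2/\e$. The cycle therefore visits $B'=\bigcup_{r\le2/\e}B^{(r)}$ with density at least $\e/2$. If $B'\ne B$, the induction hypothesis applies.

Otherwise $B^{(r)}=B$ for some $r$. Then a component $R$ of $R_r$ is mapped onto $B$ by $h^r\times\id$. As the maps are finite, $R$ is also mapped onto $B$ by $\id\times g^r$. Let $\lambda$ and $\mu$ be the degrees of these two maps from $R$ to $B$. Put $q=\dim B$, and let $\alpha,\beta$ be the hyperplane classes of $I^+,I^-$. For $0\le i\le q$, the projection formula gives
\[
\lambda\,(\alpha^i\beta^{q-i}\cdot B)=\delta^{ri}(\alpha^i\beta^{q-i}\cdot R),
\qquad
\mu\,(\alpha^i\beta^{q-i}\cdot B)=d^{r(q-i)}(\alpha^i\beta^{q-i}\cdot R).
\]
Whenever $(\alpha^i\beta^{q-i}\cdot B)\ne0$, we thus have $\lambda/\mu=\delta^{ri}d^{-r(q-i)}$. This can hold for only one $i$.

Let $B^\pm\subset I^\pm$ be the projections of $B$. The intersection number is nonzero for $i=\dim B^+$, and also for $i=q-\dim B^-$. Hence $q=\dim B^++\dim B^-$, that is, $B=B^+\times B^-$. The projections of $R$ are $B^+$ and $B^-$ as well, so $h^r(B^+)=B^+$ and $g^r(B^-)=B^-$.

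One of the two factors is nowhere dense, say $B^-$. We take $\Theta^+=\emptyset$ and $\Theta^-=\bigcup_{i<r}g^i(B^-)$. This set is $g$-invariant. It contains one of the $A_t$, hence all of them.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction at a place}\label{s:red}

Let $K\subset k$ be a subfield over which $X$, $F$ and $G$ are defined. Let $|\cdot|$ be a discrete absolute value on $K$, with valuation ring $O$, uniformizer $\varpi$ and residue field $\kappa$. Denote by $\cX$ the closure of $X$ in $\P^M_O$.

We say that $f$ has \emph{good reduction} if $F$ and $G$ have coefficients in $O$, and $F_d,G_\delta$ have no common zero on $\cX_\kappa\cap H$. For $X=\A^N$, such places were studied by Kawaguchi~\cite{Ka}.

Let $x$ be a point of $X$ over a valued extension of $K$. Write $|x|=\max|x_i|$, and let $\bar x$ be the reduction of $x$ in $\P^M$. Thus $\bar x\in H$ if and only if $|x|>1$.

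\begin{thm}\label{t:crit}
Let $X$, $f$ and $\Theta$ be as in Theorem~B, and assume that $f$ has good reduction. Let $Q\in O[x_1,\dots,x_M]$ be a homogeneous polynomial vanishing on $\Theta$. If $x\in X(K)$ satisfies $|x|>1$ and $Q(\bar x)\ne0$, then the forward orbit of $x$ is Zariski dense in $X$.
\end{thm}

We have no control on the closure $Z$ of the orbit, so we need to know that $Z$ acquires no new points at infinity under reduction. This is the content of the next result.

\begin{prop}\label{p:flat}
Assume that $f$ has good reduction. Let $Z\subset X$ be an invariant closed set of pure dimension $m\ge1$, defined over $K$, and let $\cZ$ be its closure in $\P^M_O$. Then every point of $\cZ_\kappa\cap H$ is a specialization of a point of $\partial Z$.
\end{prop}

We first record how points escape. Suppose that $|x|>1$ and $F_d(\bar x)\ne0$. Then $|f(x)|=|x|^d$, and $f(x)$ reduces to $\varphi(\bar x)$. The form $G_\delta$ vanishes there, since otherwise $|x|=|x|^{d\delta}$. So $F_d$ does not vanish there. By induction,
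\begin{equation}\label{e:escape}
|f^n(x)|=|x|^{d^n},\qquad\overline{f^n(x)}=\varphi^n(\bar x),\qquad G_\delta(\varphi^n(\bar x))=0
\qquad(n\ge1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:flat}]
We first show that no irreducible component $Y$ of $\cZ_\kappa$ is contained in $H$. Suppose that one is. It has dimension $m$. Let $\eta$ be its generic point, and choose a discrete valuation centered at $\eta$ on the function field of a component of $Z$. The tautological point $\xi$ of $Z$ over this valued field satisfies $\bar\xi=\eta$ and $|\xi|>1$.

We claim that $\dim F_d(\Cn Y)\le a_Z$. We may assume $F_d(\eta)\ne0$, so that~\eqref{e:escape} applies to $\xi$.

Let $P\in O[x_1,\dots,x_M]$ be homogeneous of degree $r$ and vanish on $I_Z^-$. Then $P\circ F_d$ vanishes on $\partial Z$. By the Nullstellensatz, some power $(P\circ F)^e$ agrees on $Z$ with a polynomial over $K$ of degree less than $rde$. Hence there is a constant $c_1$ such that
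\[
\left(\frac{|P(f^{n+1}\xi)|}{|f^{n+1}\xi|^r}\right)^{e}\le\frac{c_1}{|f^n\xi|}
\qquad\text{for all }n\ge0.
\]
So $P$ vanishes at $\varphi^n(\eta)$ for large $n$. Finitely many such polynomials define the closure of $I_Z^-$ over $O$, whose special fiber has dimension $a_Z-1$. The closure $Y_n$ of $\varphi^n(\eta)$ therefore has dimension at most $a_Z-1$ for large $n$.

For $n\ge1$, the set $Y_n$ lies in $\cX_\kappa\cap H\cap\{G_\delta=0\}$, where $F_d$ has no zero. The maps $Y_n\to Y_{n+1}$ are thus finite, and $\dim Y_1\le a_Z-1$. This proves the claim.

By symmetry, $\dim G_\delta(\Cn Y)\le b_Z$. But $(F_d,G_\delta)$ is finite on $\Cn Y$, by good reduction. We obtain $m+1\le a_Z+b_Z=m$, which is absurd.

Now let $w\in\cZ_\kappa\cap H$. Let $\mathfrak p$ be a prime of the local ring $\cO_{\cZ,w}$ that is minimal over a local equation of $H$. It has height at most one. If it contained the nonzerodivisor $\varpi$, it would define a component of $\cZ_\kappa$ contained in $H$. So $\mathfrak p$ is a point of $\partial Z$, and it specializes to $w$.
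\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
One of $F_d$ and $G_\delta$ does not vanish at $\bar x$. By~\eqref{e:escape} for $f$ or for $f^{-1}$, the point $x$ is not periodic.

Let $Z$ be the closure of its forward orbit; it is defined over $K$. We have $f(Z)\subset Z$, hence $f(Z)=Z$ since $f$ is an automorphism of a Noetherian space. Thus $Z$ is the union of the iterates of a periodic subvariety through $x$, of positive dimension.

If $Z\ne X$, then $Q$ vanishes on $\partial Z$ by Theorem~B. Proposition~\ref{p:flat} then gives $Q(\bar x)=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~A and~C}\label{s:proofs}

\subsection{Choice of a place}\label{ss:place}
Let $Q$ be a homogeneous polynomial vanishing on $\Theta$, and let $w\in\partial X$ satisfy $Q(w)\ne0$. Normalize one of the homogeneous coordinates of $w$ to be $1$.

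Let $R$ be a finitely generated subring of the ground field containing the coordinates of $w$ and the coefficients of $F$, $G$, $Q$ and a set of equations for $\overline X$. As the ground field is not algebraic over a finite field, we may take $R$ infinite.

After inverting one element of $R$, we may assume that $Q(w)$ is a unit, and that $F_d$, $G_\delta$ and the equations of $\overline X$ have no common zero on $H$ modulo any prime. An infinite finitely generated ring is not a field. So $R$ has a prime of height one, and the localization there is dominated by a discrete valuation ring $O$ of the fraction field $K_0$ of $R$. For this valuation $f$ has good reduction and $Q(\bar w)\ne0$.

\subsection{Proof of Theorem~A}
Apply Theorem~B over $\overline K$, and choose a nonzero homogeneous polynomial $Q$ vanishing on $\Theta$. Replacing $Q$ by a norm, we may assume that it has coefficients in $K$. Since $K$ is infinite, we can choose $w$ with coordinates in $K$, and then $R\subset K$.

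The point $x=\varpi^{-1}w\in K_0^N$ satisfies $|x|>1$ and $\bar x=\bar w$. Its orbit is dense by Theorem~\ref{t:crit}.\qed

\subsection{Proof of Theorem~C}
For~(1), choose $Q$, $w$ and $O$ as in~\S\ref{ss:place}. Consider the Noetherian local domain $\cO_{\cX,\bar w}$, and let $t$ be a local equation of $H$. This ring has a one-dimensional quotient domain in which $\varpi t\ne0$.

By the dimension formula, the fraction field $K_1$ of this quotient is finite over $K_0$. A discrete valuation of $K_1$ dominating the quotient gives a point $x\in X(K_1)$ with $\bar x=\bar w$. Theorem~\ref{t:crit} applies to $x$.

\smallskip
For~(2), we use a transcendence degree count that is familiar in model theory. Let $y\in Y$ have a dense orbit, and put $r=\dim Y+1$. The product $f^{\times r}$ is a regular automorphism of $X^r$ with the same $d$ and $\delta$. It is separable at infinity because $p\nmid d$. By~(1), it has a point $(x_1,\dots,x_r)$ with a dense orbit.

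Let $\Phi=f^{\times r}\times\sigma$. The $\Phi$-orbit of $(x_1,\dots,x_r,y)$ is a Noetherian space on which $\Phi$ is continuous. The closures of its tails stabilize, and $\Phi$ permutes the irreducible components of the limit. Each of these components therefore contains the points of the orbit along an infinite arithmetic progression of times. Let $V\subset X^r\times Y$ be the closure of one of them.

A dense orbit of a dominant map on an irreducible variety remains dense along any such progression. Indeed, one residue class is dense, and the map carries it to the others. So the irreducible variety $V$ dominates both $X^r$ and $Y$.

Let $L_1,\dots,L_r\subset k(V)$ be the function fields of the $r$ copies of $X$. They are algebraically independent over $k$. If $L_i$ and $k(Y)$ are not algebraically independent, then the transcendence degree of $k(Y)$ over $L_1\cdots L_i$ is strictly smaller than over $L_1\cdots L_{i-1}$. This can happen for at most $\dim Y$ indices.

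Hence, for some $i$, the variety $V$ dominates the product of $Y$ with the $i$th copy of $X$. The orbit of $(x_i,y)$ under $f\times\sigma$ is then dense.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{s:ex}

\begin{exam}\label{ex:henon}
Let $P:\A^s\to\A^s$ be a polynomial map of degree $d\ge2$ whose leading part $P_d$ vanishes only at the origin, and let $L\in\mathrm{GL}_s$. Then
\[
f(x,y)=(y,P(y)+Lx)
\]
is a regular automorphism of $\A^{2s}$, with $I^+=\{y=0\}$ and $I^-=\{x=0\}$. The map $g$ is the endomorphism $[P_d]$ of $\P^{s-1}$. Theorem~A applies whenever this endomorphism is separable, which may well happen when $p$ divides $d$.
\end{exam}

\begin{exam}\label{ex:prod}
Let $f_0$ be a H\'enon map of $\A^2$ defined over $\F_p$, of degree prime to $p$, and let $f=f_0\times f_0$. Let $\mathrm{Fr}$ be the Frobenius map of $\A^2$. The graphs of the maps $\mathrm{Fr}^j\circ f_0^i$, for $i\in\Z$ and $j\ge0$, are invariant surfaces of unbounded degree.

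By~\eqref{e:ratio}, $f$ has no periodic hypersurface. The union of these surfaces is therefore Zariski dense in $\A^4$. Theorem~B shows that their points at infinity nevertheless lie in a proper closed subset of $\P^3$.
\end{exam}

\begin{exam}\label{ex:insep}
In Example~\ref{ex:henon}, take $s\ge2$, $L=\id$ and $P_d(y)=(y_1^p,\dots,y_s^p)$. Then $g$ and $h$ are both the Frobenius map of $\P^{s-1}$. Every point has a single preimage, so the count in Step~3 of the proof of Lemma~\ref{l:large} gives no information. That step is the only place where separability is used. We do not know whether Theorems~A and~B hold for all such maps.
\end{exam}

\end{document}
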